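\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\qee}{\hfill$\bigcirc$}

\title{Corners, Orders and Unique Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subshift is TEP if it is given by a local rule in which each cell can be solved for in terms of the others. Salo proved that if the acting group has a suitable midpointed convex geometry, then in such a subshift locally legal patterns on convex sets are globally legal, and there is an invariant measure which is uniform on all convex sets. We show that the geometric hypothesis holds, for every shape, on every countable left-orderable group, and that the measure does not depend on the geometry. We also show that all TEP subshifts on a group are nonempty if and only if the group has unique products. Finally, we construct a finitely generated diffuse group on which the hypothesis fails, so left-orderability cannot be weakened to diffuseness or to unique products.
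\end{abstract}

\section{Introduction}

For a general subshift of finite type, it is hard to tell whether a pattern that obeys the local rule extends to a configuration. Over a nonamenable group, the subshift need not even carry an invariant measure. Salo \cite{Sa22} identified a class for which both problems have good answers, the \emph{totally extremally permutive (TEP)} subshifts. Their defining patterns have a common shape $S$, and the number of ways to fill in a missing cell does not depend on the other cells. Ledrappier's three-dot system is an example, but no algebraic structure is required.

The main theorem of \cite{Sa22} assumes that the group has an invariant $S^{-1}S$-midpointed convex geometry. Such geometries are constructed there for free groups and torsion-free abelian groups, and are carried along subgroups, direct unions and extensions by torsion-free abelian groups. Arbitrary extensions are handled at the price of invariance. All groups reached in this way are locally indicable, and Salo asks which groups have such geometries for all shapes. TEP subshifts are studied further in \cite{SaSc24,Sa24}, but we know of no later enlargement of the class of groups. Our main result removes the hypothesis on all left-orderable groups.

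\begin{theorem}
\label{thm:Intro}
Let $G$ be a countable left-orderable group and $S \subset G$ a nonempty finite set. Then $G$ admits an invariant $S^{-1}S$-midpointed convex geometry, and for every TEP subshift $X \subset A^G$ with shape $S$,
\begin{itemize}
\item every locally legal pattern on a convex set is globally legal,
\item $X$ admits an invariant measure $\mu$ such that $\mu|_C$ is uniform on $X|_C$ for every convex set $C$, and
\item if a finite set $D$, convex or not, contains the convex hull of $B$, then $\mu|_B$ is exactly the marginal of the uniform distribution on the locally legal patterns on $D$.
\end{itemize}
\end{theorem}

This covers all braid groups, Thompson's group $F$, torsion-free one-relator groups, and the finitely generated simple groups of \cite{HyLo19}. The last item shows that the measure belongs to the rule and not to the geometry, a point left open in \cite{Sa22}. The difficulty in the proof is that order intervals are usually infinite, whereas convex sets must be finite. We obtain finiteness by sweeping across an action on the real line, using induction on the number of generators that fix the current point.

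How far can one go? The standard hierarchy is
\[ \text{left-orderable} \implies \text{diffuse} \implies \text{unique products} \implies \text{torsion-free}. \]
Salo asks whether, on every torsion-free group, TEP subshifts are nonempty and have at least as many configurations as symbols. We determine exactly when this holds.

\begin{theorem}
\label{thm:UP}
For a countable group $G$ the following are equivalent:
\begin{itemize}
\item $G$ has unique products,
\item every TEP subshift on $G$ with $|S| \geq 2$ is nonempty,
\item every TEP subshift $X \subset A^G$ with $|S| \geq 2$ has at least $|A|$ configurations.
\end{itemize}
\end{theorem}

By \cite{RiSe87,Pr88} there are thus empty TEP subshifts on torsion-free groups. A TEP subshift with a single configuration already follows from Gardam's counterexample to the unit conjecture \cite{Ga21} and an observation in \cite{Sa22}, and the zero divisor conjecture has recently been disproved as well \cite{Op26}. Theorem~\ref{thm:UP} uses neither result. It applies for instance to Promislow's group, whose group algebras are domains.

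A group with midpointed convex geometries for all shapes is diffuse in the sense of Bowditch \cite{Bo00}. For amenable groups the converse follows from Theorem~\ref{thm:Intro} (Corollary~\ref{cor:Amenable}), and one would like it to hold in general. It does not.

\begin{theorem}
\label{thm:Diffuse}
There exist a finitely generated diffuse group $G$ and a finite set $S \subset G$ such that $G$ admits no $S$-midpointed convex geometry or convexoid, invariant or not.
\end{theorem}

So the existence statement in Theorem~\ref{thm:Intro} fails already at the next level of the hierarchy. The idea of building finite sets from lines that end on other lines goes back to Rips and Segev \cite{RiSe87}. Proving diffuseness by looking at a farthest point is Bowditch's method \cite{Bo00}. Here the farthest point need not be extreme, and most of the work goes into breaking ties.

Two things are not settled here. First, for a single shape we give an exact combinatorial criterion for the conclusions about $X$ (Theorem~\ref{thm:Safe}), but we do not know whether this criterion can fail on a group with unique products (Question~\ref{q:Single}). Second, our proof of Theorem~\ref{thm:Intro} is not effective, so the decidability statements of \cite{Sa22} still need their computability hypothesis on the geometry.

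\section{Definitions}

We follow the terminology of \cite{Sa22}. Groups are countable, and $B \Subset G$ means that $B$ is a finite subset of $G$. Let $A$ be a finite alphabet, $\emptyset \neq S \Subset G$ and $k \geq 1$. A family $\T \subset A^S$ is \emph{$k$-TEP} if for each $s \in S$, each pattern on $S \setminus \{s\}$ has exactly $k$ extensions in $\T$. We say \emph{TEP} when $k$ is immaterial. This is the version of the definition in \cite{Sa22} that does not refer to a geometry.

A pattern $x \in A^C$ with $gS \subset C$ \emph{satisfies the constraint at $g$} if $(x_{gs})_{s \in S} \in \T$. It is \emph{(locally) legal} if it satisfies all constraints that fit in $C$. The legal elements of $A^G$ form the \emph{TEP subshift} $X$ with \emph{shape} $S$, and their restrictions are the \emph{globally legal} patterns. Measures are Borel probability measures, and $\mu|_C$ is the marginal on $C$.

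A \emph{convexoid} is a family $\C$ of finite subsets of $G$, called \emph{convex}, such that $\emptyset \in \C$, every finite set lies in a convex set, and \emph{corner addition} holds: if $C \subsetneq D$ are convex, then $C \cup \{d\}$ is convex for some $d \in D \setminus C$. A \emph{convex geometry} is a convexoid closed under intersections; this is equivalent to the usual definition by anti-exchange \cite{Sa22}. The family is \emph{invariant} if it is closed under left translations. It is \emph{$S$-midpointed} if every convex set containing $gh$ and $gh^{-1}$, where $h \in S$, contains $g$.

For $C \Subset G$ and $S \subset G$, a point $c \in C$ is \emph{$S$-extreme} if there is no $h \in S \setminus \{1\}$ with $ch, ch^{-1} \in C$. We write $\ext_S(C)$ for the set of such points, and say \emph{extreme} when $S = G$. The group is \emph{diffuse} if every nonempty finite subset has an extreme point; this is equivalent to Bowditch's definition by \cite{LiMo14}. In a left-ordered group, the largest and the smallest element of a finite set are extreme.

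For a shape $S$ and $F \Subset G$, let $\uni(F)$ be the set of elements that lie in $gS$ for exactly one $g \in F$. The shape \emph{has unique products} if $\uni(F) \neq \emptyset$ for all nonempty $F$, and $G$ has unique products if all shapes do.

We use two standard facts. A nontrivial countable left-orderable group acts on $\R$ by increasing homeomorphisms without a global fixed point \cite{DeNaRi14}. In a group with unique products, $|\uni(F)| \geq 2$ whenever $F \neq \emptyset$ and $|S| \geq 2$ \cite{St80}.

\section{Convexity}

There is always a best candidate for a midpointed geometry.

\begin{definition}
The \emph{$S$-hull} of $B \subset G$ is
\[ \tau_S(B) = \bigcup \{ C \Subset G \;|\; \ext_S(C) \subset B \}. \]
We say $B$ is \emph{$S$-closed} if $\tau_S(B) = B$.
\end{definition}

The operator $\tau_S$ is monotone, commutes with left translations, and satisfies $B \subset \tau_S(B)$. It is also idempotent. Indeed, if $\ext_S(C) \subset \tau_S(B)$, add to $C$ a finite witness for each of its $S$-extreme points. The resulting finite set has all its $S$-extreme points in $B$.

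\begin{proposition}
\label{prop:Hull}
For $S \subset G$ the following are equivalent:
\begin{enumerate}
\item $G$ admits an $S$-midpointed convexoid,
\item $\tau_S(\emptyset) = \emptyset$, and $\tau_S(B)$ is finite for all $B \Subset G$,
\item $G$ admits an invariant $S$-midpointed convex geometry.
\end{enumerate}
In this case the finite $S$-closed sets form such a geometry, and it contains every $S$-midpointed convexoid.
\end{proposition}

\begin{proof}
Assume 1. We show that each convex set $D$ is $S$-closed, which gives 2. Suppose $\ext_S(C) \subset D$ but $C \not\subset D$. Using corner addition, grow $D$ one element at a time to a convex set containing $C$, and let $c$ be the last element of $C$ to be added. Just before this, we have a convex set containing $C \setminus \{c\}$ but not $c$. As $c$ is not $S$-extreme in $C$, this contradicts midpointedness.

Assume 2. The finite $S$-closed sets include $\emptyset$, cover all finite sets, and are closed under intersections and translations. They are $S$-midpointed because $g$ is not $S$-extreme in $\{gh^{-1}, g, gh\}$ for $h \in S \setminus \{1\}$. Let $C \subsetneq D$ be two of them. Since $C$ is closed, $D$ has an $S$-extreme point $d \notin C$. If $\ext_S(E) \subset D \setminus \{d\}$, then $E \subset D$, and $d \notin E$ because $d$ would be $S$-extreme in $E$. So $D \setminus \{d\}$ is closed. Repeating this until we reach $C$ gives corner addition. Thus 3 holds, and 3 implies 1 trivially.
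\end{proof}

In particular, the invariant and non-invariant existence questions of \cite{Sa22} have the same answer. The closure under arbitrary group extensions, proved there without invariance, therefore also holds with invariance.

\section{TEP}

Fix a shape $S$. We describe exactly the sets on which legal patterns are globally legal for all rules with this shape.

\begin{definition}
A set $C \subset G$ is \emph{safe} if every $F \Subset G$ with $\uni(F) \subset C$ satisfies $FS \subset C$.
\end{definition}

Thus $\emptyset$ is safe if and only if $S$ has unique products. The next lemma is the computation behind unique corner positioning in \cite{Sa22}, and behind Bowditch's proof that diffuse groups have unique products.

\begin{lemma}
\label{lem:ClosedSafe}
Every $S^{-1}S$-closed set is safe.
\end{lemma}

\begin{proof}
If $u = gs = g's'$ with $g \neq g'$ in $F$, then $h = s^{-1}s' \neq 1$, and both $uh = gs'$ and $uh^{-1} = g's$ lie in $FS$. Hence $\ext_{S^{-1}S}(FS) \subset \uni(F)$.
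\end{proof}

\subsection{Language and measure}

\begin{lemma}
\label{lem:Count}
Let $C$ be safe, and let $F \Subset G$ satisfy $gS \not\subset C$ for all $g \in F$. Let $D \supset C \cup FS$ with $D \setminus C$ finite. Then for any $k$-TEP family, every pattern on $C$ has exactly $k^{|F|} |A|^{|D \setminus C| - |F|}$ extensions to $D$ that satisfy the constraints at all $g \in F$. The same holds if each $g$ has its own $k$-TEP family.
\end{lemma}

\begin{proof}
We use induction on $|F|$, the case $F = \emptyset$ being clear. By safety there is $u \in \uni(F) \setminus C$, say $u \in gS$ with $g \in F$. The other constraints do not involve $u$. Whatever the other cells contain, exactly $k$ of the $|A|$ symbols at $u$ satisfy the constraint at $g$.
\end{proof}

For the converse, we use a large alphabet to give each constraint in a finite set its own track.

\begin{lemma}
\label{lem:Tracks}
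Let $F \Subset G$ be nonempty with $\uni(F) \subset C$, and let $A = \F_3^{F \cup FS}$. There are invertible linear maps $M_s : A \to A$, $s \in S$, such that for $\Phi_g(x) = \sum_{s \in S} M_s x_{gs}$, the function
\[ \Psi(x) = \sum_{g \in F} \Phi_g(x)_g \]
on $A^G$ is linear and depends only on $x|_C$.
\end{lemma}

\begin{proof}
For every $n \geq 2$ there are $n$ nonzero elements of $\F_3$ with sum zero. So we can pick $c_{g,s} \in \F_3 \setminus \{0\}$, for $g \in F$ and $s \in S$, with $\sum_{gs = u} c_{g,s} = 0$ for all $u \in FS \setminus C$. Since $g \mapsto gs$ is injective, there is a monomial matrix $M_s$ with $(M_s a)_g = c_{g,s} a_{gs}$ for all $g \in F$. Then $\Psi(x) = \sum_{u \in FS} (\sum_{gs = u} c_{g,s}) (x_u)_u$.
\end{proof}

For every $b \in A$, the equations $\Phi_g(x) = b$ define a $1$-TEP subshift.

\begin{theorem}
\label{thm:Safe}
Suppose $S$ has unique products.
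\begin{enumerate}
\item A set $C \subset G$ is safe if and only if, for every TEP family with shape $S$, every legal pattern on $C$ is globally legal.
\item Suppose every finite set lies in a finite safe set. Then every TEP subshift with shape $S$ carries an invariant measure $\mu$ with the following property: if $C \subset D \Subset G$ and $C$ is safe, then $\mu|_C$ is uniform on the legal patterns on $C$, and it is the marginal of the uniform distribution on the legal patterns on $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $C$ is safe, legal patterns on $C$ are globally legal by Lemma~\ref{lem:Count} and compactness. Suppose $C$ is not safe, as witnessed by $F$. Discarding from $F$ all $g$ with $gS \subset C$ leaves a nonempty set, still with $\uni(F) \subset C$. Apply Lemma~\ref{lem:Tracks}, and consider the subshift $X$ given by the equations $\Phi_g = 0$. Fix $g_0 \in F$, and let $b \in A$ be the indicator of $g_0$. Since $\emptyset$ is safe, Lemma~\ref{lem:Count} and compactness give $x \in A^G$ with $\Phi_{g_0}(x) = b$ and $\Phi_g(x) = 0$ for $g \neq g_0$. The pattern $x|_C$ is legal, as $g_0 S \not\subset C$. It is not globally legal, as $\Psi(x) = 1$ while $\Psi$ vanishes on $X$.

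For the second claim, let $\mu_D$ be the uniform distribution on the legal patterns on $D$. These exist because $\emptyset$ is safe. If $C \subset D$ is safe, Lemma~\ref{lem:Count} with $F = \{g \;|\; gS \subset D, gS \not\subset C\}$ shows that all legal patterns on $C$ have equally many legal extensions to $D$. Thus $\mu_D|_C = \mu_C$. So the distributions $\mu_C$, for finite safe $C$, are consistent, and define a measure on $X$. It is invariant because translates of safe sets are safe.
\end{proof}

Any measure that is uniform on the legal patterns on each set of some convexoid must equal $\mu$, since arbitrarily large $D$ can be taken from that convexoid.

\subsection{Unique products}

\begin{proof}[Proof of Theorem~\ref{thm:UP}]
Suppose $G$ has unique products and $|S| \geq 2$. Then $|\uni(F)| \geq 2$ for nonempty $F$, so $\{1\}$ is safe. All $|A|$ patterns on $\{1\}$ are legal, and so they are globally legal.

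Conversely, suppose $\uni(F) = \emptyset$ for some shape $S$ and nonempty $F$. Then $|S| \geq 2$. Lemma~\ref{lem:Tracks} with $C = \emptyset$ gives $\Psi = 0$. If $b$ is the indicator of an element of $F$, then any solution of the equations $\Phi_g(x) = b$ has $\Psi(x) = 1$. So these equations define an empty TEP subshift.
\end{proof}

\section{Left-orderable groups}

\begin{theorem}
\label{thm:LO}
If $G$ is left-orderable and $S, B \Subset G$, then $\tau_S(B)$ is finite.
\end{theorem}

\begin{proof}
We may assume $S = S^{-1}$ and $1 \notin S$. We use induction on $|S|$, simultaneously for all $G$ and $B$. If $S = \emptyset$, then $\tau_S(B) = B$. Otherwise, as $S$-extremality is decided separately in each left coset of $\langle S \rangle$, we may assume $G = \langle S \rangle$ and $B \neq \emptyset$. Let $G$ act on $\R$ by increasing homeomorphisms without a global fixed point, and put $f(g) = g^{-1}(0)$. Then $f(gh) = h^{-1}(f(g))$.

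We first make an observation. Let $C \Subset G$ and $r \in f(C)$, and let $c$ be the largest element of $C \cap f^{-1}(r)$ in some left order. Then:
\begin{itemize}
\item[$(*)$] if $h \neq 1$ and $ch, ch^{-1} \in C$, then $f(ch)$ and $f(ch^{-1})$ lie strictly on opposite sides of $r$.
\end{itemize}
Indeed, one of $ch^{\pm 1}$ is larger than $c$, so $h$ does not fix $r$.

Let $T = \tau_S(B)$ and $T(q) = \{g \in T \;|\; f(g) \geq q\}$. Applying $(*)$ to the largest and smallest values of $f$ on $C$ shows $f(T) \subset [\min f(B), \max f(B)]$. So if $T$ is infinite, then
\[ p = \inf \{ q \;|\; T(q) \text{ is finite} \} \]
is a real number. Let $S_p$ be the set of elements of $S$ that fix $p$. It is a proper subset of $S$. Choose $\epsilon > 0$ such that
\[ \max(h(p - \epsilon), h^{-1}(p - \epsilon)) \geq p + \epsilon \quad \text{for all } h \in S \setminus S_p, \]
and let $B' = B \cup T(p + \epsilon) S$. This is a finite set.

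Consider any $C \Subset G$ with $\ext_S(C) \subset B$, and any $c \in C \setminus B'$ with $f(c) \geq p - \epsilon$. There is $h \in S$ with $ch, ch^{-1} \in C$. Necessarily $h \in S_p$, for otherwise one of $ch^{\pm 1}$ lies in $T(p + \epsilon)$, and $c \in B'$.

Elements of $S_p$ preserve $[p, \infty)$. Hence all $S_p$-extreme points of the set $\{c \in C \;|\; f(c) \geq p\}$ lie in $B'$. This gives $T(p) \subset \tau_{S_p}(B')$, which is finite by induction.

Now choose $q \in [p - \epsilon, p)$ such that $f(B')$ misses $[q, p)$. Suppose $f(C)$ meets $[q, p)$. Let $r$ be its largest value there, and take $c$ as in $(*)$. Then $c \notin B'$, so $ch^{\pm 1} \in C$ for some $h \in S_p$. Since $h$ fixes $p$, one of the values $f(ch^{\pm 1})$ lies in $(r, p)$, contrary to the choice of $r$. Therefore $T(q) = T(p)$ is finite, which contradicts the definition of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Intro}]
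A left-orderable group is diffuse, so $\tau_{S^{-1}S}(\emptyset) = \emptyset$. By Theorem~\ref{thm:LO} and Proposition~\ref{prop:Hull}, the finite $S^{-1}S$-closed sets form the required geometry. They are safe by Lemma~\ref{lem:ClosedSafe}, and Theorem~\ref{thm:Safe} applies.
\end{proof}

\begin{corollary}
\label{cor:Amenable}
An amenable group admits an invariant $S$-midpointed convex geometry for every finite $S$ if and only if it is left-orderable.
\end{corollary}

\begin{proof}
Any group with these geometries is diffuse: a finite set $C$ without extreme points lies in $\tau_{C^{-1}C}(\emptyset)$. Amenable diffuse groups are locally indicable, hence left-orderable, by a theorem of Linnell and Witte Morris \cite{LiMo14}. The converse follows from Theorem~\ref{thm:LO} and Proposition~\ref{prop:Hull}.
\end{proof}

\begin{example}
Without amenability, left-orderability is not necessary. Let $G$ be the fundamental group of a closed hyperbolic manifold with injectivity radius greater than $\log(1 + \sqrt{2})$. Bowditch \cite{Bo00} shows that $\max(d(o, \gamma y), d(o, \gamma^{-1} y)) > d(o, y)$ for $\gamma \neq 1$ and all $o, y$ in the universal cover. So the points of a finite set that move $o$ farthest are extreme, and hulls of finite sets are finite. Dunfield found such a group that is not left-orderable \cite[Appendix]{KiRa16}. \qee
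\end{example}

\section{A diffuse group without midpointed convex geometries}

We now prove Theorem~\ref{thm:Diffuse}. We first find, in a free group, infinitely many quadruples whose hulls contain the identity and which are otherwise as independent as possible. We then chain these together to obtain an infinite hull. The remaining subsections show that the resulting group is diffuse.

\subsection{Thin sets in a free group}

A subset $W$ of a torsion-free group is \emph{thin} if for every $W' \subset W$, every finite set $Y \not\subset W'$ has an extreme point outside $W'$. Subsets and two-sided translates of thin sets are thin. A thin set never contains both $gh$ and $gh^{-1}$ with $h \neq 1$, as one sees from $Y = \{gh^{-1}, g, gh\}$.

In a left-orderable group, sets with at most one element are thin. In a free abelian group, $0$ together with a basis is thin, since these are the only lattice points of their real convex hull.

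Thinness can also be checked along a homomorphism $\pi$ between left-orderable groups: \emph{if $\pi(W)$ and all fibers $W \cap \pi^{-1}(u)$ are thin, then so is $W$}. Indeed, given $Y \not\subset W'$, the elements of $\pi(Y)$ whose fiber in $Y$ lies in $W'$ form a subset of $\pi(W)$. So $\pi(Y)$ has an extreme point whose fiber does not lie in $W'$. This fiber has an extreme point outside $W'$, and that point is extreme in $Y$.

Let $P$ be the free group on $a, c, a'$. Put $b = a^{-1}c^{-1}$, $b' = a'^{-1}c$ and $S_0 = \{a, b, c, a', b'\}$. For $m \in M = \{10, 20, 30, \ldots\}$ define $p_0(m) = 1$ and
\begin{align*}
p_1(m) &= c^{-m} a^{m+1}, & p_2(m) &= c^{-m-1} b^m, \\
p_3(m) &= c^m a'^{m+1}, & p_4(m) &= c^{m+1} b'^m.
\end{align*}
Also put $p_e(0) = 1$ for all $e$. The automorphism that swaps $a$ with $a'$ and inverts $c$ swaps $p_1, p_2$ with $p_3, p_4$.

\begin{lemma}
\label{lem:Gadget}
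\begin{enumerate}
\item For $m \in M$ we have $1 \in \tau_{S_0}(\{p_1(m), \ldots, p_4(m)\})$.
\item The elements $p_e(m)$, for $1 \leq e \leq 4$ and $m \in M$, are a free basis of a subgroup of $P$.
\item For $0 \leq e, f \leq 4$, the set $D_{ef} = \{p_e(m)^{-1} p_f(m) \;|\; m \in M \cup \{0\}\}$ is thin.
\item Let $m \neq m'$ lie in $M \cup \{0\}$, and put $q_e = p_e(m) p_e(m')^{-1}$. There is a set $U = U(m, m') \subset P$ containing $q_0, \ldots, q_4$ such that every finite $Y \not\subset U$ has an extreme point outside $U$, and $U$ does not contain both $q_e h$ and $q_e h^{-1}$ when $e \geq 1$ and $h \neq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take the union of the three segments
\[ \{c^k \;|\; |k| \leq m+1\}, \quad \{c^{-m} a^k \;|\; 0 \leq k \leq m+1\}, \quad \{c^{-m-1} b^k \;|\; -1 \leq k \leq m\} \]
and their images under the automorphism. The endpoint $c^{-m-1}$ of the first is interior to the third. The endpoint $c^{-m-1} b^{-1} = c^{-m} a$ of the third is interior to the second. The endpoint $c^{-m}$ of the second is interior to the first. So only $p_1(m), \ldots, p_4(m)$ can be $S_0$-extreme.

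2. Take the subtree of the Cayley tree spanned by $c^{\pm k}$, $a^{-k}$, $b^{-k} = (ca)^k$, $a'^{-k}$ and $b'^{-k}$, for $k \geq 0$. For each $m \in M$, identify $c^{-m}$ with $a^{-m-1}$ and $c^{-m-1}$ with $(ca)^m$, and do the same on the primed side. The fundamental group of the result is free on loops reading the $p_e(m)$. For each $m$, two Stallings folds \cite{St83} produce the vertex classes
\[ \{c^{-m-1}, (ca)^m\}, \quad \{c^{-m}, a^{-m-1}, (ca)^m c\}, \quad \{a^{-m}, (ca)^{m+1}\}, \]
and likewise on the primed side. Each fold merges two distinct vertices, so it is a homotopy equivalence. No further fold is possible, so the fundamental group embeds in $P$.

3. We may assume $e < f$. There is a homomorphism from $P$ onto the free group on $\mathsf{s}, \mathsf{t}$ which sends $p_e(m)^{-1} p_f(m)$, for all $m \in M$, to $\mathsf{s}^{-m-i} \mathsf{t}^{m+j}$, with fixed $i, j \in \{0, 1\}$. For $e = 0$ this is clear from the formulas, as any two of $a, b, c$ form a basis together with $a'$. For $(e, f) = (1, 2)$ use $p_1(m)^{-1} p_2(m) = a^{-m} b^{m+1}$, and treat $(3, 4)$ symmetrically. In the remaining cases kill $c$.

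The homomorphism is injective on $D_{ef}$, so it suffices to show that the image is thin. Map $\mathsf{s}, \mathsf{t} \mapsto 1 \in \Z$. The image of our set is $\{0, j - i\}$, which is thin. Each fiber is a right translate of a subset of $\{\mathsf{s}^{-k} \mathsf{t}^k \;|\; k \geq 0\}$. For $k \geq 1$ these elements are part of a basis of the kernel, so abelianizing the kernel shows that the fibers are thin.

4. The exponent sum of $a$ takes nonzero values of opposite signs at $q_1, q_2$, and vanishes at $q_0, q_3, q_4$. The exponent sum of $a'$ behaves symmetrically. So for each $e \geq 1$ there is a homomorphism $\lambda_e : P \to \Z$ with $\lambda_e(q_e) > 0 \geq \lambda_e(q_f)$ for $f \neq e$. Let
\[ U = \{q_1, \ldots, q_4\} \cup \{p \;|\; \lambda_e(p) < \lambda_e(q_e) \text{ for all } e \geq 1\}. \]
Then $q_e$ is the unique maximizer of $\lambda_e$ on $U$, which gives the last claim. If $Y \not\subset U$, then for some $e$ the set of maximizers of $\lambda_e$ on $Y$ is not contained in $U$, and meets $U$ at most in $q_e$. Its largest or its smallest element in a left order is as required.
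\end{proof}

\subsection{The group}

Let $\Delta$ be a finite $5$-regular bipartite graph of girth greater than $30$, with sides $I$ and $J$, and with a proper edge coloring by $0, \ldots, 4$. Write $i_e \in J$ for the neighbor of $i \in I$ along color $e$. For example, take $I$ and $J$ to be copies of a finite group with elements $\theta_1, \ldots, \theta_4$ satisfying no relation of length at most $30$, and put $\theta_0 = 1$ and $i_e = i\theta_e$.

Let $\Lambda$ be the covering graph of $\Delta$ with vertex set $(I \sqcup J) \times \Z$ in which $\eta = (i, n)$ has the neighbors
\[ \eta_0 = (i_0, n), \qquad \eta_e = (i_e, n-1) \quad (1 \leq e \leq 4). \]
Fix a bijection $n \mapsto m_n$ from $\Z$ to $M$. Take generators $t_\xi$ for $\xi \in J \times \Z$, set one of them equal to $1$, and let $H$ be the free group on the others. For $i \in I$ let $P_i$ be a copy of $P$. Let $G$ be the quotient of the free product of $H$ and the $P_i$ by the relations
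\[ t_{\eta_0}^{-1} t_{\eta_e} = p_e(m_n) \in P_i \qquad (\eta = (i, n), \; 1 \leq e \leq 4). \]

For fixed $i$, the pairs $\{\eta_0, \eta_e\}$ form a forest on $J \times \Z$, so the left sides are a basis of a free factor $K_i$ of $H$. The right sides are a free basis by Lemma~\ref{lem:Gadget}. Thus $G$ is the fundamental group of a star of free groups, with center $H$, leaves $P_i$ and edge groups $K_i$. In particular $G$ is torsion-free, the vertex groups embed, and $H \cap P_i = K_i$ \cite{Se80}. The relations show that $G$ is generated by the $P_i$ and the finite set $B = \{t_{(j, 0)} \;|\; j \in J\}$.

Let $S$ be the union of the copies of $S_0$. By Lemma~\ref{lem:Gadget}, $t_{\eta_0}$ lies in the $S$-hull of $\{t_{\eta_1}, \ldots, t_{\eta_4}\}$. So $\tau_S(B)$ contains the distinct elements $t_{(j, n)}$ for all $n \geq 0$. By Proposition~\ref{prop:Hull}, $G$ has no $S$-midpointed convexoid. It remains to show that $G$ is diffuse.

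\subsection{A tree covered by cosets}

Define a bipartite graph whose vertices are \emph{nodes} and \emph{junctions}. The nodes are the \emph{points} $g$ and the \emph{apexes} $g^*$, for $g \in G$. The junctions are the pairs $(g, j) \in G \times J$. The point $g$ is adjacent to all $(g, j)$, and the apex $g^*$ to all $(g t_{(j, n)}, j)$. The group $G$ acts freely on the left. The fundamental group of the quotient graph maps isomorphically onto $H$, so our graph is a forest, with one component for each left coset of $H$. The \emph{star} of a junction consists of it and its neighbors.

From now on, a \emph{coset} of \emph{type} $i$ means a set $v = gP_i$. We identify it with the union of the stars of the junctions $(h, i_e)$, for $h \in gP_i$ and $0 \leq e \leq 4$. Since $H \cap P_i = K_i$ is generated by the $t_{\eta_0}^{-1} t_{\eta_e}$, a coset meets each component in a connected set. The incidence graph of components and cosets is the Bass--Serre tree of $G$.

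For each coset $v$, add a \emph{dummy} junction, belonging only to $v$, and join it to one point of $v$ in each component that $v$ meets. We obtain a tree, covered by the cosets, in which each coset is a subtree. The choice of these points is not equivariant, and we are free to change it. We often use the Helly property: three pairwise intersecting cosets have a common node.

The \emph{link} $L(z)$ of a node $z$ is the incidence graph of the non-dummy junctions adjacent to $z$ and the cosets containing $z$. It is canonically isomorphic to $\Delta$ if $z$ is a point, and to $\Lambda$ if $z$ is an apex. (Distinct vertices $(i, n)$ give distinct cosets because the corresponding quotient of $t$'s is not in $K_i$.) We have the following facts.
\begin{itemize}
\item[(T1)] Two distinct cosets are disjoint, meet in one node, or meet in the star of one junction.
\item[(T2)] Distinct cosets of the same type share no junction and no point. If they share an apex, their distance in its link is greater than $30$.
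\item[(T3)] Stabilizers of distinct cosets intersect trivially.
\end{itemize}
For (T1), the intersection is a subtree, and two junctions in it would give a $4$-cycle in a link. (T2) follows from the definitions and the girth of $\Delta$. For (T3), an element fixing two cosets fixes the path between them in the Bass--Serre tree. So it preserves a component and two cosets meeting it. It then preserves their intersection or the bridge between them, and so fixes a vertex of the forest.

A \emph{route} of \emph{length} $r$ is a sequence of nodes $z_0, \ldots, z_r$ in which each \emph{step} $(z_{k-1}, z_k)$ lies in some coset $u_k$. These cosets cover the segment $[z_0, z_r]$ of the tree. Write $d(o, y)$ for the least length of a route from $o$ to $y$. In a shortest route, nonconsecutive cosets are disjoint.

The \emph{cost} of a step is $(1, l) \in \Z^2$, where $l$ is the number of apexes among its two nodes. Costs are added along routes and compared lexicographically. Write $\kappa(o, y)$ for the least cost, and call routes attaining it \emph{optimal}. Optimal routes are shortest. There are finitely many of them from $o$ to $y$: each of their cosets contains a junction of $[o, y]$, and each interior node is either the only common node of two consecutive cosets or the point in their common star.

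Let $Z$ be a coset or a line in the tree, and let $o \notin Z$ be a node. An \emph{entrance} from $o$ to $Z$ is a coset $u$ that meets $Z$ and satisfies $d(o, u) = d(o, Z) - 1$. Let $x_o$ be the projection of $o$ to $Z$ if this is a junction, and the junction just before it otherwise. The first coset of any route from $o$ that meets $Z$ contains both $x_o$ and the projection. In particular, every entrance does.

\subsection{Moving a node}

\begin{lemma}
\label{lem:Hyperbolic}
If $\gamma \in G \setminus \{1\}$ stabilizes no coset, then for all nodes $o, y$,
\[ \max(\kappa(o, \gamma y), \kappa(o, \gamma^{-1} y)) > \kappa(o, y). \]
\end{lemma}

\begin{proof}
By (T3), no nontrivial power of $\gamma$ stabilizes a coset. So we can attach the dummy junctions $\gamma$-equivariantly. Then $\gamma$ acts freely on the tree, and translates an axis $\ell$, say to the right. By (T2), no coset contains a junction together with its $\gamma$-translate. It follows that
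\begin{equation}
\label{eq:Monotone}
d(q, \gamma q') > d(q, q') \quad \text{for nodes } q \leq q' \text{ of } \ell,
\end{equation}
because in a cover of $[q, \gamma q']$, the coset containing the last junction is not needed to cover $[q, q']$.

Let $\phi = d(o, \ell)$ and $\psi = d(y, \ell)$. Let $N_o$ be the union of the intersections of $\ell$ with the entrances from $o$, or $\{o\}$ if $o \in \ell$. This is an interval containing the projection of $o$, and its nodes are the nodes of $\ell$ nearest to $o$. Define $N_y$ in the same way. We have:
\begin{enumerate}
\item[(i)] If $N_o$ meets $N_y$, then $d(o, y) \leq \phi + \psi$. The inequality is strict if $o$ and $y$ have a common entrance.
\item[(ii)] If the projection of $y$ is not in $N_o$, then $d(o, y) \geq \phi + \psi$.
\item[(iii)] If $N_o$ and $N_y$ are disjoint, with nearest endpoints $q, q'$, then $d(o, y) = \phi + \psi + d(q, q')$.
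\end{enumerate}
The upper bounds are clear. For the lower bounds, consider the cosets $u_1, \ldots, u_r$ of a route from $o$ to $y$. If $u_k$ contains a node of $\ell$ outside $N_o$, then $k > \phi$, and if $u_k$ meets $\ell$, then $r + 1 - k \geq \psi$; the symmetric statements also hold. Apply this to a coset containing the projection of $y$ for (ii), and to the cosets containing junctions of $[q, q']$ for (iii).

By \eqref{eq:Monotone}, (i) and (iii), we are done if $\gamma N_y$ lies strictly to the right of $N_o$, or $\gamma^{-1} N_y$ lies strictly to its left. So writing $N_o = [\alpha, \alpha']$ and $N_y = [\beta, \beta']$, we may assume
\begin{equation}
\label{eq:Overlap}
\gamma \beta \leq \alpha', \qquad \gamma \alpha \leq \beta'.
\end{equation}
Both this assumption and the conclusion are symmetric in $o$ and $y$.

\emph{Case 1: $o \notin \ell$, and no single entrance contains $N_o$.} There are entrances $w, w'$ meeting $\ell$ in $[\alpha, \rho]$ and $[\lambda, \alpha']$, with $\alpha < \lambda \leq \rho < \alpha'$. They share the junction $x_o$. We claim $\rho < \gamma \alpha$. Otherwise $\rho = \gamma \alpha$, and $w'$ shares a junction with both $w$ and $\gamma w$, contrary to (T2) in $L(\rho)$. Similarly $\alpha' < \gamma \lambda$.

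By \eqref{eq:Overlap}, $N_y$ now contains the junction $x^- \in w$ just before $\lambda$ and the junction $x^+ \in w'$ just after $\rho$. Choose entrances $\tilde w \ni x^-$ and $\tilde w' \ni x^+$ from $y$. They are equal or share a junction. We claim that $\tilde w = w$ or $\tilde w' = w'$. This is clear if $x^-$ or $x^+$ is a dummy. If $\lambda = \rho$, then by girth $x^-, w, x_o, w', x^+$ is the only walk of length at most $4$ from $x^-$ to $x^+$ in $L(\rho)$. If $\lambda < \rho$, then $x_o$ lies between them, and whichever of $\tilde w, \tilde w'$ contains it shares two junctions with $w$ or $w'$, respectively.

By symmetry, say $\tilde w = w$. Then $d(o, y) < \phi + \psi$ by (i). The projection of $\gamma^{-1} y$ lies in $\gamma^{-1}[\alpha, \rho]$, strictly left of $N_o$. So $d(o, \gamma^{-1} y) \geq \phi + \psi$ by (ii).

\emph{Case 2: each of $N_o, N_y$ is a node or lies in a single entrance.} Then $\alpha' \leq \gamma \alpha$ and $\beta' \leq \gamma \beta$, so \eqref{eq:Overlap} forces $N_o = N_y = [z, \gamma z]$ for a node $z$. Let $w$ and $\tilde w$ be entrances from $o$ and $y$ containing this interval. They are equal or share a junction. By (T2), $z$ is an apex, and $w$ and $\gamma \tilde w$ are at distance greater than $28$ in $L(\gamma z)$.

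The segment from $o$ reaches $\gamma z$ through a junction of $w$, and the segment from $\gamma y$ reaches it through a junction of $\gamma \tilde w$. These junctions are distinct, so both lie on $[o, \gamma y]$. In a shortest route from $o$ to $\gamma y$, the cosets containing them meet in $\gamma z$. They are neither equal nor share a junction, since $w$ and $\gamma \tilde w$ are far apart in the link. So they are consecutive, and the route visits $\gamma z$. Arguing in the same way for $\gamma^{-1} y$, we get
\[ \kappa(o, \gamma y) = \kappa(o, \gamma z) + \kappa(z, y), \qquad \kappa(o, \gamma^{-1} y) = \kappa(o, z) + \kappa(\gamma z, y). \]
Suppose both are at most $\kappa(o, y)$. The triangle inequalities through $z$ and $\gamma z$ give $\kappa(o, z) = \kappa(o, \gamma z)$ and $\kappa(z, y) = \kappa(\gamma z, y)$.

Let $p$ be a point adjacent to a junction $x$ of $[z, \gamma z]$. One of $z, \gamma z$ is separated from $o$ by $x$. The last coset of an optimal route to that apex contains $x$, so we can end the route at $p$ instead, at a lower cost. Thus $\kappa(o, p) < \kappa(o, \gamma z)$, and similarly $\kappa(p, y) < \kappa(z, y)$. Hence $\kappa(o, y) < \kappa(o, \gamma y)$, a contradiction.
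\end{proof}

Next we describe when a route can avoid a coset $v$. For $o \in v$ put $E_v(o) = \{o\}$. For $o \notin v$, let $E_v(o)$ be the set of nodes of $v$ that lie in some coset $w \neq v$ which is an entrance from $o$ to $v$ or shares a junction with one.

\begin{lemma}
\label{lem:Bypass}
\begin{enumerate}
\item If a shortest route from $o$ to $y$ has no step in $v$, then $E_v(o)$ meets $E_v(y)$.
\item Let $u$ be an entrance from $o$ to $v$, and let $z \in u \cap v$ be a node. If $u$ and $v$ are at distance greater than $6$ in $L(z)$, then $E_v(o) = \{z\}$. Otherwise $E_v(o)$ lies in the star of the first junction on the shortest path from $v$ to $u$ in $L(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We may assume that the projections of $o$ and $y$ to $v$ differ, so that some coset of the route meets $v$. Let the route be $z_0, \ldots, z_r$, with cosets $u_1, \ldots, u_r$, and put $u_0 = \{o\}$ and $u_{r+1} = \{y\}$. Let $u_s$ and $u_t$ be the first and last of these sets to meet $v$. Their nodes in $v$ lie in $E_v(o)$ and $E_v(y)$, respectively. We have
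\[ s \geq d(o, v), \qquad r + 1 - t \geq d(y, v), \qquad r \leq d(o, v) + 1 + d(y, v), \]
so $t \leq s + 2$. If $t \leq s + 1$, apply the Helly property to $u_s, u_t, v$.

If $t = s + 2$, all three inequalities are equalities. The sets $u_s, u_t$ are disjoint, and the bridge between them lies in both $v$ and $u_{s+1}$. One of $z_s, z_{s+1}$ is outside $v$, say $z_s$. Then $u_s$ is an entrance. It shares with $u_{s+1}$ both $z_s$ and, by the Helly property, a node of $v$. Hence they share a junction, and the nodes of $u_{s+1} \cap v$ lie in $E_v(o)$. Now apply the Helly property to $u_{s+1}, u_t, v$.

2. Let $z_0$ be the projection of $o$ to $v$. Let $w \neq v$ meet $v$, and be equal to or share a junction with an entrance $u'$. Then $w, u', v$ have a common node $z'$. If $z' \neq z_0$, then $u' \cap v$ is a star, and it contains $w \cap v$ because $L(z')$ has no cycle of length at most $6$. So $E_v(o)$ consists of $z_0$ and the nodes of stars $w \cap v$ with $z_0 \in w$.

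Each such star gives a walk in $L(z_0)$ from $v$ through $w$ and $u'$ to $u$, of length at most $6$, that does not return to $v$. By girth, its first junction is uniquely determined. This proves the claim when $z = z_0$. If $z \neq z_0$, then $u \cap v$ is a star, and the shortest paths in $L(z)$ and $L(z_0)$ both pass through its junction.
\end{proof}

We also need coordinates in a coset $v$ of type $i$. A point $g \in v$ has \emph{coordinate} $[g] = g$, \emph{size} $0$ and \emph{age} $0$. An apex $g^*$, in whose link $v$ is the vertex $\eta = (i, n)$, has coordinate $[g^*] = g t_{\eta_0}$, size $m_n$ and age $n$. In both cases, the \emph{$e$th junction} in $v$ of a node $z$ of size $m$ is $([z] p_e(m), i_e)$.

The \emph{position} in $v$ of a pair of nodes $(z, z')$ of sizes $m, m'$ is $[z]^{-1} [z'] \in P$. The two nodes share their $e$th junction exactly when the position is $q_e = p_e(m) p_e(m')^{-1}$. If $m = m'$, this means $z = z'$. If the stars of the $e$th junction of $z$ and the $f$th junction of $z'$ have a common node, then the position lies in the thin set
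\[ W_{ef} = p_e(m) \, D_{ef} \, p_f(m')^{-1}. \]
Note that $q_e, q_f \in W_{ef}$. If $(z, z')$ has position $p$ and $1 \neq \gamma \in \Stab(v)$, then the pairs $(z, \gamma^{\pm 1} z')$ have positions $p h^{\pm 1}$ for some $h \neq 1$.

\subsection{Finding an extreme point}

Let $Y \Subset G$ be nonempty, regarded as a set of points, and fix a point $o \notin Y$. We must find $y \in Y$ such that no $\gamma \neq 1$ has $\gamma y, \gamma^{-1} y \in Y$.

Consider an optimal route $z_0, \ldots, z_r$. Let $V_k$ be the set of cosets containing step $k$. It consists of one coset, or of the five cosets through a junction. Let $\delta_k$ be the distance from $V_k$ to $V_{k+1}$ in $L(z_k)$, an even number or $\infty$, with $\delta_0 = \delta_r = \infty$. Step $k$ is \emph{loose} if $\delta_{k-1}, \delta_k \geq 8$ and its nodes have different sizes, and \emph{pinned} otherwise.

We single out a \emph{host} $v_k \in V_k$. Suppose $|V_k| = 5$. If the step is loose, the host is the coset in which the shared junction is the $0$th. If it is pinned, the host is the coset nearest to $V_{k-1}$ when $\delta_{k-1} < 8$, and otherwise the one nearest to $V_{k+1}$. This is unique by girth. A loose step is \emph{inner} if its position in the host lies in $U(m, m')$, and \emph{outer} otherwise. Its \emph{age} is the sum of the ages of its nodes in the host.

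Among the finitely many pairs $(y, \pi)$, with $y \in Y$ and $\pi$ an optimal route from $o$ to $y$, keep successively those that
\begin{enumerate}
\item[(R1)] maximize $\kappa(o, y)$,
\item[(R2)] minimize the number of optimal routes from $o$ to $y$,
\item[(R3)] maximize $\sum_k \min(\delta_k, 8)$,
\item[(R4)] maximize the number of outer steps,
\item[(R5)] minimize the total age of the inner steps.
\end{enumerate}
Call the remaining pairs \emph{survivors}. The \emph{profile} of a route records which nodes are apexes, which steps are pinned, inner and outer, and which vertices of $L(z_{k-1})$ and $L(z_k)$ (as copies of $\Delta$ or $\Lambda$) each host $v_k$ is.

If step $k$ of $\pi$ lies in $v$ and $\gamma \in \Stab(v)$, let $\pi_\gamma$ be the route obtained by applying $\gamma$ to $z_k, \ldots, z_r$.

\begin{lemma}
\label{lem:Moves}
To each profile and each step $k$ one can assign a set $W_k \subset P$, which is $U(m, m')$ if the step is outer and is thin otherwise, such that the following holds. Let $(y, \pi)$ be a survivor with this profile, and let $\gamma \neq 1$ satisfy $\gamma y, \gamma^{-1} y \in Y$. Then $\gamma$ stabilizes a host $v_k$ of $\pi$. Moreover, for $\sigma \in \{\gamma, \gamma^{-1}\}$, either step $k$ of $\pi_\sigma$ has position in $W_k$, or $(\sigma y, \pi_\sigma)$ is a survivor with the same profile.
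\end{lemma}

\begin{proof}
By (R1) and Lemma~\ref{lem:Hyperbolic}, $\gamma$ stabilizes a coset $v$. Call $\sigma \in \Stab(v)$ \emph{good} if every optimal route from $o$ to $\sigma y$ has a step in $v$, and \emph{bad} otherwise. Routes to $y$ and to $\sigma y$ with a marked step in $v$ are in cost-preserving bijection. So all good elements give the same cost and the same number of optimal routes. A bad element gives a lower cost, or the same cost and more optimal routes.

By Lemma~\ref{lem:Bypass}, the bad elements lie in a two-sided translate of some $W_{ef}$, which is thin. So one of $\gamma^{\pm 1}$ is good. By (R1) and (R2), the identity is good too. Thus $v \in V_k$ for some $k$.

Let $e$ be the index of the junction through which a shortest path in $L(z_{k-1})$ from $v$ to $v_{k-1}$ leaves $v$. Take the least index if there are several, and $0$ if there is no such path or $k = 1$. Define $f$ in the same way from $L(z_k)$ and $v_{k+1}$. Let $\delta^- \geq \delta_{k-1}$ and $\delta^+ \geq \delta_k$ be the distances from $v$ to $V_{k-1}$ and $V_{k+1}$ in these links. Put
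\[ W = \begin{cases} \{q_e, q_f\} & \text{if } \delta^-, \delta^+ \geq 8 \text{ and } m \neq m', \\ W_{ef} & \text{otherwise.} \end{cases} \]
This set is thin, so at least one of $\pi_{\gamma^{\pm 1}}$ has position outside $W$ at step $k$. Here and below, positions at step $k$ are taken in $v$.

Consider any $\pi_\sigma$ with position outside $W$. The cosets $v_{k-1}$ and $v_{k+1}$, when they exist, are entrances to $v$ from $o$ and from $y$. So Lemma~\ref{lem:Bypass} shows that $\sigma$ is good, and hence $\pi_\sigma$ is optimal and ties with $\pi$ in (R1) and (R2). The new $V_k$ is $\{v\}$, or consists of the cosets through a junction of $v$ with index different from $e$ and $f$. By girth, the new values of $\min(\delta_{k-1}, 8)$ and $\min(\delta_k, 8)$ are $\min(\delta^-, 8)$ and $\min(\delta^+, 8)$. Since this applies to one of $\gamma^{\pm 1}$, rule (R3) gives
\[ \min(\delta^-, 8) = \min(\delta_{k-1}, 8), \qquad \min(\delta^+, 8) = \min(\delta_k, 8). \]
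Consequently every such $\pi_\sigma$ also ties in (R3). Its step $k$ is pinned or loose as before, and the other steps keep their status and, up to translation by $\sigma$, their hosts.

Suppose step $k$ is pinned. The displayed equalities show that $v$ is its host, both in $\pi$ and in every such $\pi_\sigma$. Take $W_k = W$.

Suppose step $k$ is loose, so that $W \subset U = U(m, m')$. If $v$ is not the host, then the step is inner, and its position in $v$ is one of $q_1, \ldots, q_4$. By Lemma~\ref{lem:Gadget}, one of $\pi_{\gamma^{\pm 1}}$ has position outside $U$. That route has one more outer step, contrary to (R4). So $v$ is the host.

If the step is outer, take $W_k = U$. Positions outside $U$ give outer steps with host $v$. If the step is inner, take $W_k = W$, and let $\sigma \in \{\gamma, \gamma^{-1}\}$ give a position outside $W$. This position lies in $U$ by (R4). It is not one of $q_1, \ldots, q_4$, for then the step would still be inner, but in its new host the age of each of its apexes would be one less, contrary to (R5). So the step is still inner with host $v$.

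In each case $W_k$ depends only on the profile, because $e, f, m, m'$ do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Diffuse}]
Keep only the survivors with one fixed profile. For $k = 1, \ldots, r$ in turn, do the following. Let $R_k$ be the set of positions of step $k$, in its host, among the pairs still kept. Let $W'_k$ be the finite set of positions in $W_k \setminus R_k$ taken by step $k$ of a route $\pi_\sigma$, where $(y, \pi)$ is still kept, $\sigma \in \Stab(v_k)$ and $\sigma y \in Y$. The finite set $R_k \cup W'_k$ has an extreme point in $R_k$. This follows from thinness of $W_k$, or, for an outer step, from Lemma~\ref{lem:Gadget} and $R_k \cap U = \emptyset$. Keep only the pairs with this position at step $k$.

Let $(y, \pi)$ be kept at the end, and suppose $\gamma y, \gamma^{-1} y \in Y$ with $\gamma \neq 1$. Take $k$ from Lemma~\ref{lem:Moves}. The routes $\pi_{\gamma^{\pm 1}}$ agree with $\pi$ before step $k$. So by the lemma, their positions at step $k$ lie in $R_k \cup W'_k$. These positions are $p h^{\pm 1}$, where $p$ is the position in $\pi$ and $h \neq 1$. This contradicts the choice of $p$. Hence $y$ is extreme in $Y$, and $G$ is diffuse.
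\end{proof}

By Theorem~\ref{thm:LO}, this group is not left-orderable. The failure of convexity is already visible in the simplest TEP subshifts.

\begin{example}
For $h \in S$, consider the binary TEP subshift defined by $x_g = x_{gh}$ for all $g$. Suppose $C$ contains $gh$ and $gh^{-1}$ but not $g$. Then the indicator of $C \cap \{gh^n \;|\; n > 0\}$ is a legal pattern on $C$ that is not globally legal. So on our group there is no convexoid on which legal patterns are globally legal for all of these finitely many rules at once. \qee
\end{example}

The example uses several shapes. For a single shape, Theorem~\ref{thm:Safe} reduces the problem to the following.

\begin{question}
\label{q:Single}
Let $G$ have unique products, and fix a shape $S$. Does every finite subset of $G$ lie in a finite safe set?
\end{question}

\end{document}
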